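\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\FF}{\mathbb F_4}

\begin{document}

\title{Cycle Double Covers via Kotzig-Frames:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fleischner, H\"aggkvist and Hoffmann-Ostenhof proved that a cubic graph with a well connected Kotzig-frame has a $6$-cycle double cover. We give a short and self-contained proof, which rests on evaluating one sum in the field with four elements. The proof applies to all Kotzig-frames, well connected or not, and thus settles a conjecture of H\"aggkvist and Markstr\"om.
\end{abstract}

\noindent
{\bf Keywords:} cycle double cover, cubic graph, Kotzig-frame, polynomial method.

\section{Introduction and definitions}

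We consider finite graphs which may have parallel edges but no loops. By a \textit{cycle} we mean a connected graph all of whose degrees equal $2$. A \textit{perfect matching} of a set is a partition of this set into pairs. We write $\FF=\{0,1,\omega,\omega^2\}$ for the field with four elements, so that $1+1=0$, $\omega^3=1$ and $1+\omega+\omega^2=0$. The three elements of $\Omega=\{1,\omega,\omega^2\}$ serve as colors throughout.

A collection of cycles of a graph is a \textit{cycle double cover} (CDC) if it uses each edge exactly twice. It is a \textit{$k$-CDC} if its cycles can be sorted into at most $k$ classes so that cycles of the same class share no edge. A \textit{Kotzig-coloring} of a cubic graph is a proper $3$-edge-coloring in which any two color classes together form a hamiltonian cycle. The cubic graphs having such a coloring are the \textit{Kotzig graphs}.

\begin{definition}\label{d:frame}
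Let $G$ be a cubic graph.\\
{\bf (a)} A spanning subgraph $F$ of $G$ is a Kotzig-frame if each of its components has even order and is a cycle (a C-component) or a possibly subdivided Kotzig graph (a K-component).\\
{\bf (b)} A perfect coloring of $F$ is obtained as follows. All edges of a C-component receive one common color. The edges of a K-component inherit their colors from a Kotzig-coloring of the underlying Kotzig graph. Each $2$-valent vertex of $F$ receives the color of its two edges.\\
{\bf (c)} $F$ is well connected if, for some perfect coloring and some color $c$, all K-components lie in a single component after we add to $F$ the edges of $G-E(F)$ whose two endvertices have color $c$.
\end{definition}

H\"aggkvist and Markstr\"om \cite{HM} conjectured that a Kotzig-frame always yields a $6$-CDC, see also \cite[Conjecture 1.12]{YZ}. This is known for connected frames \cite{G,HM} and, more generally, for frames with at most one K-component \cite{HM}. Related results can be found in \cite{YZ,ZZ}. The main theorem of Fleischner, H\"aggkvist and Hoffmann-Ostenhof \cite[Theorem 5]{FHH} is the case of well connected frames. The recent proof of the Cycle Double Cover Conjecture \cite{OAI} gives every bridgeless graph an $8$-CDC, see \cite[Theorem 18]{O}, which does not settle the question for six classes.

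We prove the theorem of \cite{FHH} in the following stronger form, which is the conjecture of H\"aggkvist and Markstr\"om. Def.\ref{d:frame}(c) will not be needed.

\begin{thm}\label{main}
Every cubic graph with a Kotzig-frame has a $6$-cycle double cover.
\end{thm}

The edges outside a Kotzig-frame form a matching, and the task is to color this matching suitably. This can be stated without reference to the graph.

\begin{definition}\label{d:even}
Let $D$ be the disjoint union of finite sets $D_1,\dots,D_s$ of even size, and let $M$ be a perfect matching of $D$. A map $g:D\to\Omega$ is even on $D_j$ if it takes each color an even number of times on $D_j$. It is an even coloring if it is constant on every pair of $M$ and even on every $D_j$.
\end{definition}

\begin{thm}\label{t:even}
Let $D$, $D_1,\dots,D_s$ and $M$ be as in Def.\ref{d:even}. For every map $\alpha:D\to\Omega$ there are an even coloring $g$ and $x_1,\dots,x_s\in\Omega$ such that
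$$g(v)\neq x_j\,\alpha(v)\quad\text{for all } j \text{ and all } v\in D_j\,.$$
\end{thm}

Theorem \ref{t:even} is proved in Section \ref{s:even} by showing that a weighted count of its solutions equals $1$ in $\FF$. This count replaces the $3$-row graphs and their rearrangements, the switching theorem, the extremal choice of a perfect coloring and the two $t$-joins used in \cite{FHH}. It treats C-components and K-components alike, and chords need no separate attention. In Section \ref{s:main} we turn the coloring into cycles. That step is the known construction of \cite{HM,YZ} and \cite[Theorem 15]{FHH}, and we include its proof. Section \ref{s:amiable} records a by-product.

In method, the closest earlier work is Ulyanov's proof of Sabidussi's compatibility conjecture \cite{U}. From it we take the idea of summing over three nonzero states per vertex, and of using one redundant equation in a Chevalley--Warning argument so that only the term of the empty set survives. Summing over all ways to pair off the edges at a vertex of an eulerian graph is familiar from the theory of the Martin polynomial, see for instance \cite{E}. What we add is the choice of the weights, and the use of such pairings to make the degree count work.

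\section{Even colorings and sums over $\FF$}\label{s:even}

We begin with the standard fact behind the Chevalley--Warning theorem \cite{W}.

\begin{lemma}\label{l:sum}
Let $W$ be a subspace of $\FF^{\,r}$ and let $p\in\FF[y_1,\dots,y_r]$ have degree less than $3\dim W$. Then $\sum_{y\in W}p(y)=0$.
\end{lemma}

\begin{proof}
With respect to a basis of $W$, the restriction of $p$ is a polynomial in $d=\dim W$ coordinates, of degree less than $3d$. In each of its monomials some coordinate has an exponent $k\in\{0,1,2\}$, and $\sum_{t\in\FF}t^k=0$ for these $k$. Hence each monomial sums to $0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:even}]
Let $\Phi$ be the set of even colorings and put
$$Z=\sum_{g\in\Phi}\ \sum_{x\in\Omega^s}\ \prod_{j=1}^s\ \prod_{v\in D_j}\Big(1+\frac{x_j\,\alpha(v)}{g(v)}\Big)\ \in\FF\,.$$
A summand is nonzero precisely when $g$ and $x$ are as required. So it suffices to show that $Z=1$.

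Multiply out the product and sum over $x$. Since $\sum_{t\in\Omega}t^k$ is $1$ if $3$ divides $k$ and is $0$ otherwise, we get
$$Z=\sum_A Z_A\prod_{v\in A}\alpha(v)\,,\qquad\text{where}\quad Z_A=\sum_{g\in\Phi}\ \prod_{v\in A}g(v)^{-1}$$
and $A$ runs through the subsets of $D$ for which every $|A\cap D_j|$ is divisible by $3$. Exchanging the colors $\omega$ and $\omega^2$ is an involution on $\Phi$. It has exactly one fixed point, the constant map $1$, which lies in $\Phi$ because every $|D_j|$ is even. Thus $|\Phi|$ is odd, that is, $Z_\emptyset=1$.

It remains to prove $Z_A=0$ for $A\neq\emptyset$. Set $J=\{j: A\cap D_j\neq\emptyset\}$ and $B=\bigcup_{j\in J}D_j$. Then
$$J\neq\emptyset\,,\qquad A\subseteq B\,,\qquad |A|\geq 3|J|\,.$$

We first replace the parity conditions outside $B$ by pairs. A \textit{pairing} consists of one perfect matching of $D_j$ for each $j\notin J$. A set of size $n$ has no perfect matching if $n$ is odd, and it has an odd number of them, namely $1\cdot3\cdots(n-1)$, if $n$ is even. Apply this to the color classes of a map $g:D\to\Omega$ in the sets $D_j$, $j\notin J$. The number of pairings on whose pairs $g$ is constant is then odd if $g$ is even on all these sets, and zero otherwise. As $\FF$ has characteristic $2$, it follows that
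$$Z_A=\sum_{P}\ \sum_{g\in\Phi_P}\ \prod_{v\in A}g(v)^{-1}\,. \eqno(*)$$
Here $P$ runs through the pairings, and $\Phi_P$ is the set of maps $g:D\to\Omega$ which are constant on each pair of $M$ and of $P$ and even on $D_j$ for all $j\in J$. We show that the inner sum in $(*)$ vanishes for every $P$.

The pairs of $M$ and of $P$ are the edges of a graph on $D$ in which the vertices of $B$ have degree $1$ and all others have degree $2$. Its components $Q_1,\dots,Q_r$ are paths and cycles, so
$$|Q_i\cap B|\in\{0,2\}\quad\text{for } i=1,\dots,r\,. \eqno(**)$$
The maps $g$ which are constant on these pairs correspond to the vectors $y\in\Omega^r$, where $y_i$ is the color of $Q_i$. A sum of colors is $0$ if and only if the three colors occur in it with the same parity. Since $|D_j|$ is even, $g$ is therefore even on $D_j$ if and only if the linear form
$$\ell_j(y)=\sum_{i=1}^r|Q_i\cap D_j|\,y_i$$
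vanishes at $y$. Let $W=\{y\in\FF^{\,r}:\ell_j(y)=0\text{ for all }j\in J\}$, so that $\Phi_P$ corresponds to $W\cap\Omega^r$. By $(**)$ we have $\sum_{j\in J}\ell_j=0$. Hence one of the $|J|$ equations is redundant, and $\dim W>r-|J|$.

Finally, consider the monomial
$$p(y)=\prod_{i=1}^r y_i^{\,3-|Q_i\cap A|}\,.$$
Its exponents are positive by $(**)$, so it vanishes outside $\Omega^r$. On $\Omega^r$ it equals $\prod_{v\in A}g(v)^{-1}$, because $y_i^3=1$. Thus the inner sum in $(*)$ is $\sum_{y\in W}p(y)$. This is $0$ by Lemma \ref{l:sum}, since
\[\deg p=3r-|A|\leq 3(r-|J|)<3\dim W\,.\qedhere\]
\end{proof}

\section{Proof of the main result}\label{s:main}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $F$ be a Kotzig-frame of the cubic graph $G$, with components $L_1,\dots,L_s$, and let $\alpha$ be any perfect coloring of $F$. Denote by $D_j$ the set of $2$-valent vertices of $L_j$. Both the order of $L_j$ and the number of its $3$-valent vertices are even, so $|D_j|$ is even. Moreover, $M=E(G)-E(F)$ is a perfect matching of $D=D_1\cup\dots\cup D_s$.

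Take $g$ and $x_1,\dots,x_s$ from Theorem \ref{t:even}, and multiply all $\alpha$-colors in $L_j$ by $x_j$, for every $j$. This permutes the colors within each component. We thus obtain a perfect coloring, again called $\alpha$, with $g(v)\neq\alpha(v)$ for all $v\in D$.

For $c\in\Omega$, let $M_c$ be the set of edges of $M$ whose endvertices have $g$-color $c$, and let $H_c=\{e\in E(F):\alpha(e)\neq c\}$. The edges of $H_c$ in $L_j$, if there are any, form a single cycle by Def.\ref{d:frame}(b). Every $v\in D_j$ with $g(v)=c$ lies on this cycle, since $\alpha(v)\neq c$. As $g$ is even on $D_j$, each cycle of $H_c$ carries an even number of the endvertices of $M_c$.

We can therefore split $H_c$ into two sets $H'_c$ and $H''_c$ by walking around each of its cycles and changing sets exactly at the endvertices of $M_c$. In each of the six sets
$$H'_c\cup M_c\,,\quad H''_c\cup M_c\qquad(c\in\Omega)$$
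every vertex has degree $0$ or $2$, so each of them is a union of disjoint cycles. An edge of $M$ belongs to exactly one $M_c$, and an edge of $F$ belongs to exactly two of the $H_c$. In both cases it lies in exactly two of the six sets. Their cycles form a $6$-CDC of $G$.
\end{proof}

\section{A consequence for amiable colorings}\label{s:amiable}

A \textit{$3$-row graph}, as introduced in \cite{FHH}, is a graph whose vertex set is partitioned into independent triples $C_j=\{v_{1j},v_{2j},v_{3j}\}$, $j=1,\dots,s$, called columns. A $3$-coloring of its vertices and edges is \textit{amiable} if the vertices of each column have distinct colors, no edge has the color of one of its endvertices, and each column meets an even number of edges of each color. Theorem \ref{t:even} also confirms \cite[Conjecture 10]{FHH}.

\begin{cor}\label{c:amiable}
A $3$-row graph in which every column meets an even number of edges has an amiable coloring.
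\end{cor}

\begin{proof}
Let $D_j$ be the set of incidences $(v,e)$ of a vertex $v\in C_j$ with an edge $e$. Let $M$ match the two incidences of each edge, and set $\alpha(v_{ij},e)=\omega^i$. Take $g$ and $x_1,\dots,x_s$ from Theorem \ref{t:even}. Give $v_{ij}$ the color $x_j\omega^i$, and give each edge the $g$-color of its two incidences. This coloring is amiable.
\end{proof}

\end{document}
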